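\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title{A Casten--Holland--Matano theorem and a renormalised energy for boundary reactions in dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study harmonic functions in a smooth bounded domain of $\R^n$, $n\geq3$, under the boundary condition $\partial_\nu u=\eps^{-1}f(u)$. If the domain is uniformly convex and $f$ has simple zeros, we prove that every stable solution with values in a given compact interval is constant for small $\eps$. This statement is false in the plane, and in higher dimension it was known for balls. Uniform convexity can be weakened to a condition on the geodesics of the boundary. For domains $C^4$-close to a ball, no restriction on $f$ or $\eps$ is needed. For double-well potentials in general domains, we also obtain the second order $\Gamma$-expansion of the energy at every smooth local minimiser of the perimeter on the boundary. Both results come from treating the extrinsic geometry of the boundary as a perturbation controlled by the trace.
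\end{abstract}

\tableofcontents

\section{Introduction}

Let $n\geq3$ and let $\Omega\subset\R^n$ be a bounded domain whose boundary $M$ is smooth and connected, with outer unit normal $\nu$. Given $f=-G'\in C^1(\R)$ and $\eps>0$, the boundary reaction problem for $u\in C^2(\overline\Omega)$ is
\begin{equation}\label{pde}
\Delta u=0\ \text{ in }\Omega,\qquad \partial_\nu u=\frac1\eps f(u)\ \text{ on }M.
\end{equation}
Its solutions are critical points of
\[
E_\eps(u)=\frac12\int_\Omega|\nabla u|^2\dd x+\frac1\eps\int_MG(u)\dd\sigma .
\]
The first term favours constants, and the second drives the trace into the wells of $G$. A solution is \emph{stable} if
\begin{equation}\label{stab}
\frac1\eps\int_Mf'(u)\xi^2\dd\sigma\leq\int_\Omega|\nabla\xi|^2\dd x\qquad\text{for every Lipschitz function }\xi .
\end{equation}
A nonconstant stable solution is called a \emph{pattern}.

When the reaction acts in the interior, convex domains carry no patterns, by the theorem of Casten--Holland \cite{CH} and Matano \cite{Ma}. For \eqref{pde}, C\'onsul \cite{Co} proved the same for balls in 1996, which raised the question of other convex domains. In the plane, Cabr\'e, C\'onsul and Kurzke \cite{CCK} recently found domains with positively curved boundary that carry patterns for all small $\eps$, and located these patterns by means of a renormalised energy. For $n\geq3$ we know of no convex domain other than a ball in which bistable patterns have been excluded for small $\eps$, and of no renormalised energy. This paper supplies both.

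\subsection{Nondimensionalisation and geometric setting}

If $u$ solves \eqref{pde}, then $u(\eps\,\cdot)$ solves the problem with parameter $1$ in $\eps^{-1}\Omega$. Thus small $\eps$ describes large samples of a fixed shape.

Let $S$ be the shape operator of $M$, with eigenvalues $\kappa_1,\dots,\kappa_{n-1}$, nonnegative for convex $\Omega$. The Ricci tensor $\Ric$ of $M$ has eigenvalues $\kappa_i\sum_{j\neq i}\kappa_j$. It is therefore nonnegative if $\Omega$ is convex. Since $n\geq3$, it is positive at points where all $\kappa_i$ are positive.

\begin{definition}
A \emph{flat line} is a unit-speed geodesic $\alpha\colon\R\to M$ along which there is a parallel unit field $N$, tangent to $M$ and orthogonal to $\alpha'$, with $\Ric(N,N)=0$ at all times.
\end{definition}

A uniformly convex domain, meaning one with $\kappa_i>0$ everywhere, has no flat line. For $n=3$, a flat line is a complete geodesic on which the Gauss curvature vanishes.

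\subsection{Nonexistence of patterns}

Our main result shows that the planar phenomenon of \cite{CCK} has no counterpart in higher dimension.

\begin{theorem}\label{T:main}
Let $n\geq3$, and let $\Omega$ be convex with no flat line on its boundary, for instance uniformly convex. Let $I$ be a compact interval, and let $f\in C^1(\R)$ have only simple zeros in $I$. There is $\eps_0>0$ such that, for $\eps<\eps_0$, every stable solution of \eqref{pde} with values in $I$ is constant.
\end{theorem}

No energy bound is assumed, and the wells of $G$ may have any number and any depths. For $f(u)=u-u^3$, all solutions take values in $[-1,1]$ by the maximum principle, so there are no patterns at all for $\eps<\eps_0$.

Theorem \ref{T:main} makes no assertion for $\eps\geq\eps_0$. Near the ball, however, the analogue of the Casten--Holland--Matano theorem holds without restriction.

\begin{theorem}\label{T:ball}
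For every $n\geq3$ there is $\theta_n>0$ with the following property. Let
\[
\Omega=\{t\sigma:\sigma\in\mathbb S^{n-1},\ 0\leq t<1+\rho(\sigma)\},\qquad\rho\in C^\infty(\mathbb S^{n-1}),\quad\|\rho\|_{C^4}\leq\theta_n .
\]
Then, for every $f\in C^1(\R)$ and every $\eps>0$, all stable solutions of \eqref{pde} are constant.
\end{theorem}

\subsection{Reduction to the cylinder over the boundary}

Our second order expansion of the energy uses an idea from the work of Ignat and L'Official \cite{IL} on boundary vortices with Dzyaloshinskii--Moriya interaction. They integrate the interaction term by parts and bound it by a norm of the trace in which compactness is available. The term then leaves the divergent part of the energy unchanged and enters only the renormalised energy. In our expansion, we apply this idea to the geometry of the domain. The unperturbed problem is posed on the cylinder $M\times(0,\infty)$, and the perturbation is the difference between the Euclidean and the product metrics.

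Let $d$ be the distance to $M$. Near $M$ we use the coordinates $x=\sigma-y\nu(\sigma)$, with $\sigma\in M$ and $y=d(x)$. We write $D$, $\dv_M$ and $\Delta_M$ for the covariant derivative, divergence and Laplacian of $M$, and we set
\[
\omega=Du(\cdot,y),\qquad N=\frac{\omega}{|\omega|}\ \text{ where }\omega\neq0 .
\]
Integrands containing $N$ are taken to be zero where $\omega=0$. We have
\begin{equation}\label{metric}
|\nabla u|^2\dd x=(Ju_y^2+a\omega\cdot\omega)\dd\sigma\dd y,\qquad J=\det(\mathrm{Id}-yS),\quad a=J(\mathrm{Id}-yS)^{-2}.
\end{equation}
Fix $y_0>0$ such that these coordinates are valid for $y\leq2y_0$, with $J$ and the eigenvalues of $a$ in $[\frac12,2]$. Put $Q=M\times(0,y_0)$. Since $J-1$ and $a-\mathrm{Id}$ are $O(y)$, the perturbation is measured by
\[
\cR(u)=\int_\Omega d\,|\nabla u|^2\dd x .
\]
For harmonic $u$, an integration by parts bounds $\cR(u)$ by $C\|u\|_{L^2(M)}^2$. The next theorem shows that $\cR$ also controls the perturbation in the second variation.

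\begin{theorem}\label{T:red}
There is $C$, depending only on $\Omega$, such that the following hold for every $f\in C^1(\R)$, every $\eps>0$ and every stable solution $u$.
\begin{itemize}
\item[(i)] \textbf{Stability on the cylinder.}
\begin{equation}\label{red}
\int_Q\Big(\frac12|DN|^2+\Ric(N,N)\Big)|\omega|^2\dd\sigma\dd y\leq C\,\cR(u).
\end{equation}
\item[(ii)] \textbf{Reverse trace inequality.} If $\Omega$ is convex and $M$ has no flat line, then
\begin{equation}\label{freq}
\int_\Omega|\nabla u|^2\dd x\leq C\min_{c\in\R}\int_M(u-c)^2\dd\sigma .
\end{equation}
\end{itemize}
\end{theorem}

\subsection{Gamma-convergence of the energy}

Now let $\Omega$ be general, and assume
\begin{equation}\label{G}
G\in C^3(\R),\qquad G\geq0,\qquad G^{-1}(0)=\{\pm1\},\qquad G''(\pm1)>0 .
\end{equation}
Truncation does not increase $E_\eps$, so we work in $H^1(\Omega;[-1,1])$. For $A\subset M$, let $g_A$ equal $1$ on $A$ and $-1$ on $M\setminus A$, and let $u_A$ be its harmonic extension. We write $|A|$ for the measure of $A$ and $\Per(A)$ for its perimeter in $M$. We call $A$ \emph{smooth} if $\Sigma=\partial A$ is a nonempty smooth hypersurface of $M$ with $A$ on one side; then $|\Sigma|=\Per(A)$. We call $A$ \emph{locally minimising} if, for some $\rho>0$, we have $\Per(A')\geq\Per(A)$ whenever $|A'\triangle A|\leq\rho$.

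\begin{definition}
The \emph{renormalised energy} of a smooth set $A$ is
\begin{equation}\label{W}
W_\Omega(A)=\lim_{r\to0}\Big(\frac12\int_{\{d>r\}}|\nabla u_A|^2\dd x-\frac2\pi|\Sigma|\log\frac1r\Big).
\end{equation}
\end{definition}

The limit exists by Lemma \ref{L:uA}. The core energy per unit area is a constant $\gamma_G$ that depends only on $G$ and is defined in \eqref{gamma}. It equals $\frac2\pi$ when $f(u)=\frac1\pi\sin\pi u$ on $[-1,1]$.

\begin{theorem}[Compactness and lower bounds]\label{T:low}
Assume \eqref{G}, and let $u_\eps\in H^1(\Omega;[-1,1])$ with $\eps\to0$.
\begin{itemize}
\item[(i)] \textbf{First order.} If $E_\eps(u_\eps)=O(|\log\eps|)$, then along a subsequence $u_\eps\to g_A$ in $L^2(M)$ for some set $A$, and $\liminf E_\eps(u_\eps)/|\log\eps|\geq\frac2\pi\Per(A)$.
\item[(ii)] \textbf{Second order.} If $u_\eps\to g_A$ in $L^2(M)$, where $A$ is smooth and locally minimising, then
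\[
\liminf_{\eps\to0}\Big(E_\eps(u_\eps)-\frac2\pi|\Sigma|\,|\log\eps|\Big)\geq W_\Omega(A)+\gamma_G|\Sigma| .
\]
\end{itemize}
\end{theorem}

\begin{theorem}[Upper bound]\label{T:up}
Assume \eqref{G}. For every smooth set $A$ there are $v_\eps\in H^1(\Omega;[-1,1])$ with $v_\eps\to g_A$ in $L^2(M)$ and
\[
\limsup_{\eps\to0}\Big(E_\eps(v_\eps)-\frac2\pi|\Sigma|\,|\log\eps|\Big)\leq W_\Omega(A)+\gamma_G|\Sigma| .
\]
\end{theorem}

Local minimality is necessary in Theorem \ref{T:low}(ii). Without it, $A$ is a limit of smooth sets of smaller perimeter, and Theorem \ref{T:up} with a diagonal argument gives the value $-\infty$. The second order $\Gamma$-limit is thus determined at every smooth set. For $n\leq8$, every locally minimising set with nonempty boundary is smooth, by the regularity theory for perimeter minimisers.

\subsection{Local minimisers}

The expansion gives a sufficient condition for patterns, which extends the planar criterion of \cite{CCK}.

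\begin{corollary}\label{C:min}
Assume \eqref{G}, and let $A$ be smooth. Suppose there is $\rho>0$ such that each set $A'$ with $0<|A'\triangle A|\leq\rho$ satisfies one of the following:
\begin{itemize}
\item $\Per(A')>\Per(A)$;
\item $\Per(A')=\Per(A)$, $A'$ is smooth, and $W_\Omega(A')>W_\Omega(A)$.
\end{itemize}
Then for small $\eps$ there are patterns $u_\eps$ that locally minimise $E_\eps$, converge to $g_A$ in $L^2(M)$, and satisfy
\[
E_\eps(u_\eps)=\frac2\pi|\Sigma|\,|\log\eps|+W_\Omega(A)+\gamma_G|\Sigma|+o(1).
\]
\end{corollary}

Example \ref{E:belt} uses this criterion to check that the hypothesis on flat lines cannot be deleted from Theorem \ref{T:main}.

\subsection{Related models}

Patterns for \eqref{pde} exist in dumbbell domains, by C\'onsul and Sol\`a-Morales \cite{CS}. In convex planar domains they were found numerically in \cite{CJ} and rigorously in \cite{CCK,So}; see also the survey \cite{Ca}. Besides C\'onsul's theorem, nonexistence is known under a pointwise condition that compares the derivative of the boundary nonlinearity with the second fundamental form \cite{DPV}. Such conditions do not cover a bistable reaction as $\eps\to0$. Results on exact cylinders with lateral Neumann conditions are in \cite{DSV}.

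Testing stability with the modulus of a gradient, and keeping the remainder in Kato's inequality, is due to Sternberg and Zumbrun \cite{SZ}. The role of the Ricci curvature goes back to Simons \cite{Si} for minimal hypersurfaces and to Jimbo \cite{Ji} for interior reactions on manifolds. Tonegawa \cite{To} passed to limit measures in such inequalities for the Allen--Cahn equation. The difficulty here is that $\Omega$ is not a cylinder. The resulting error terms contain second derivatives of $u$, and a direct estimate makes them as large as the Ricci term. We show that they are of lower order after an integration by parts.

The first order $\Gamma$-limit is due to Alberti, Bouchitt\'e and Seppecher \cite{ABS94,ABS98}; see \cite{Go,SV} for related functionals. We claim no novelty for Theorem \ref{T:low}(i), and include a short proof because the second order argument needs its quantitative form. Second order expansions were obtained in the plane by Kurzke \cite{Ku}, Ignat and Kurzke \cite{IK}, Ignat and L'Official \cite{IL}, and in \cite{CCK}. Expansions for fractional energies with exterior data are studied in \cite{DPVV}. Our lower bound combines a calibration by a field of extremals, as in \cite{AAC,CEF}, with Modica's coarea argument \cite{Mo}. Corollary \ref{C:min} follows the scheme of Kohn and Sternberg \cite{KS}.

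\subsection{Outline of the paper}

Section \ref{S:stable} treats stable solutions and proves Theorems \ref{T:red}, \ref{T:main} and \ref{T:ball}. Section \ref{S:gamma} proves Theorems \ref{T:low} and \ref{T:up} and Corollary \ref{C:min}. The appendix collects the estimates on the planar transition layer.

\section{Stable solutions}\label{S:stable}

\subsection{Harmonic functions near the boundary}

Let $Hg$ denote the harmonic extension of $g\in L^2(M)$.

\begin{lemma}\label{L:trace}
For every $g\in L^2(M)$,
\begin{equation}\label{trace}
\cR(Hg)+\|Hg\|_{L^2(\Omega)}^2+\sup_{0<y\leq y_0}\|Hg(\cdot,y)\|_{L^2(M)}^2\leq C\|g\|_{L^2(M)}^2 .
\end{equation}
If $|g|\leq1$ and $g$ has total variation at most $L$, then $\|Hg(\cdot,y)-g\|_{L^2(M)}\leq C_Ly^{1/4}$ for $y\leq y_0$.
\end{lemma}

\begin{proof}
By density it suffices to prove \eqref{trace} for smooth $g$. Put $u=Hg$. Let $-\Delta T=1$ in $\Omega$ and $T=0$ on $M$, so that $T\geq d/C$ and $|\nabla T|\leq C$. Green's formula for $T$ and $u^2$ gives
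\[
2\int_\Omega T|\nabla u|^2+\int_\Omega u^2=\int_Mg^2|\nabla T| ,
\]
which bounds the first two terms. For the third, $w=H(g^2)\geq u^2$ has zero flux through $\{d=y\}$. Hence $m(y)=\int_MJw(\cdot,y)\dd\sigma$ satisfies $|m'|\leq Cm$, and Gronwall's lemma applies.

For the last assertion, mollify $g$ at scale $y$ in local charts. This gives $\tilde g$ with $|\tilde g|\leq1$, $\|\tilde g-g\|_{L^2}^2\leq C_Ly$ and $\|\tilde g\|_{H^1}^2\leq C_L/y$. By interpolation, $\|\tilde g\|_{H^{1/2}}^2\leq C_Ly^{-1/2}$. Therefore
\[
\|H\tilde g(\cdot,y)-\tilde g\|_{L^2(M)}^2\leq Cy\|\nabla H\tilde g\|_{L^2(\Omega)}^2\leq C_Ly^{1/2}.
\]
Apply \eqref{trace} to $g-\tilde g$ to conclude.
\end{proof}

We also use the Rellich identity. If $u\in C^1(\overline\Omega)$ is harmonic and $Y$ is a $C^1$ vector field, then
\begin{equation}\label{rellich}
\int_\Omega\big(|\nabla u|^2\dv Y-2\nabla Y(\nabla u,\nabla u)\big)=\int_M\big(|\nabla u|^2\,Y\cdot\nu-2(Y\cdot\nabla u)\partial_\nu u\big).
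\end{equation}

\begin{lemma}\label{L:equi}
If $u\in C^1(\overline\Omega)$ is harmonic, then
\[
\int_\Omega|\nabla u|^2\dd x=2\int_Q|\omega|^2\dd\sigma\dd y+O(\cR(u)).
\]
\end{lemma}

\begin{proof}
Take $Y=\eta(d)\nabla d$, where $\eta$ is smooth, $\eta(y)=y$ on $[0,y_0]$, and $\eta$ is supported in $[0,2y_0)$. Then $Y=0$ on $M$, and $\nabla Y=\nabla d\otimes\nabla d+O(d)$ in $\{d<y_0\}$. By \eqref{metric} and \eqref{rellich}, $\int_Q(|\omega|^2-u_y^2)\dd\sigma\dd y=O(\cR(u))$. Moreover, $\int_\Omega|\nabla u|^2=\int_Q(|\omega|^2+u_y^2)\dd\sigma\dd y+O(\cR(u))$.
\end{proof}

\subsection{The stability inequality on the cylinder}

\begin{proposition}\label{P:bochner}
Suppose that the coordinates $(\sigma,y)$ are valid for $y\leq y_1$. Let $\chi$ be Lipschitz on $[0,y_1]$, with $\chi(0)=1$ and $\chi(y_1)=0$. Then every stable solution satisfies
\begin{equation}\label{bochner}
\begin{split}
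&\int\chi^2\Big(|\omega|^2a^{ij}D_iN\cdot D_jN+\Ric(a\omega,\omega)\Big)\\
&\qquad\leq\int J\chi'^2|\omega|^2+\frac12\int\chi^2\Big(u_y^2\,\Delta_MJ+(\Delta_Ma)\omega\cdot\omega\Big)-2\int\chi\chi'u_y\,DJ\cdot\omega ,
\end{split}
\end{equation}
where the integrals are over $M\times(0,y_1)$ with respect to $\dd\sigma\dd y$.
\end{proposition}

\begin{proof}
We use orthonormal frames on $M$ and sum over repeated indices.

\textit{Step 1: The differentiated equation.} By \eqref{metric}, $\partial_y(Ju_y)+\dv_M(a\omega)=0$. Apply $D_k$, and use the Ricci identity and the symmetry $D_k\omega_j=D_j\omega_k$. This gives
\[
\partial_y\big(J\partial_y\omega_k+u_yD_kJ\big)+D_i\big(a^{ij}D_j\omega_k+\omega_jD_ka^{ij}\big)=\Ric_{kl}(a\omega)_l .
\]
At $y=0$ we have $J=1$ and $DJ=0$, and the boundary condition gives $-\omega_y=\eps^{-1}f'(u)\omega$. Multiply by $\chi^2\omega_k$, integrate by parts over $M\times(t,y_1)$, and let $t\to0$. Since $u\in C^2(\overline\Omega)$, we obtain
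\begin{equation}\label{ident}
\begin{split}
\frac1\eps\int_Mf'(u)|\omega|^2={}&\int\chi^2\Big(J|\omega_y|^2+a^{ij}D_i\omega\cdot D_j\omega+\Ric(a\omega,\omega)\Big)\\
&+2\int\chi\chi'\big(J\omega_y+u_yDJ\big)\cdot\omega+\mathcal E,
\end{split}
\end{equation}
where
\[
\mathcal E=\int\chi^2\big(u_y\,DJ\cdot\omega_y+\omega_j\,D_ka^{ij}\,D_i\omega_k\big).
\]

\textit{Step 2: Removing the second derivatives from $\mathcal E$.} We have $u_y\omega_y=\frac12D(u_y^2)$. Since $a$ and $D\omega$ are symmetric,
\[
\omega_j\,D_ka^{ij}\,D_i\omega_k=\tfrac12D_ka^{ij}\,D_k(\omega_i\omega_j).
\]
Integration by parts on the closed manifold $M$ yields
\[
\mathcal E=-\frac12\int\chi^2\Big(u_y^2\,\Delta_MJ+(\Delta_Ma)\omega\cdot\omega\Big).
\]

\textit{Step 3: Stability.} Use $\xi=\chi|\omega|$, extended by zero, in \eqref{stab}:
\[
\frac1\eps\int_Mf'(u)|\omega|^2\leq\int\chi^2\Big(J(\partial_y|\omega|)^2+aD|\omega|\cdot D|\omega|\Big)+\int J\big(2\chi\chi'\omega\cdot\omega_y+\chi'^2|\omega|^2\big).
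\]
The derivatives of $\omega$ and $|\omega|$ vanish almost everywhere on $\{\omega=0\}$. Elsewhere, $|\partial_y|\omega||\leq|\omega_y|$ and
\[
a^{ij}D_i\omega\cdot D_j\omega=aD|\omega|\cdot D|\omega|+|\omega|^2a^{ij}D_iN\cdot D_jN .
\]
Comparison with \eqref{ident} gives \eqref{bochner}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:red}]
\textit{Step 1: Proof of (i).} Take $y_1=2y_0$ and $\chi=1$ on $[0,y_0]$. The coefficients $DJ$, $\Delta_MJ$ and $\Delta_Ma$ are $O(y)$, and $\chi'$ is supported in $\{y\geq y_0\}$. So the right side of \eqref{bochner} is at most $C\cR(u)$. On the left, the first integrand is nonnegative and $a\geq\frac12\mathrm{Id}$. In the second integrand, replacing $a$ by $\mathrm{Id}$ and discarding $\{y>y_0\}$ costs at most $C\cR(u)$. This proves \eqref{red}.

\textit{Step 2: A limit measure.} By Lemma \ref{L:trace} applied to $u-c$, part (ii) follows from
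\begin{equation}\label{DR}
\int_\Omega|\nabla u|^2\leq C\,\cR(u).
\end{equation}
If $\Ric>0$, this is immediate from \eqref{red} and Lemma \ref{L:equi}. In general we argue by contradiction. Since \eqref{red} is homogeneous, the failure of \eqref{DR} gives harmonic functions $u_k\in C^2(\overline\Omega)$ that satisfy \eqref{red}, with $\int_\Omega|\nabla u_k|^2=2$ and $\cR(u_k)\to0$. By Lemma \ref{L:equi} and $\Ric\geq0$,
\begin{equation}\label{small}
\int_Q|\omega_k|^2\to1,\qquad\int_Q\big(|DN_k|^2+\Ric(N_k,N_k)\big)|\omega_k|^2\to0 .
\end{equation}

Let $\mathcal F$ be the compact manifold of triples $(\sigma,N,\tau)$ with $N,\tau$ orthonormal in $T_\sigma M$. It is nonempty because $n\geq3$. Write $\langle\cdot\rangle$ for the average over the unit vectors $\tau\perp N$. Define measures $\mu_k$ on $\mathcal F$ by
\[
\int_{\mathcal F}\Phi\dd\mu_k=\int_Q\langle\Phi\rangle(\sigma,N_k)\,|\omega_k|^2\dd\sigma\dd y .
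\]
A subsequence converges to a probability measure $\mu$. By \eqref{small}, $\Ric(N,N)=0$ on the support of $\mu$.

\textit{Step 3: Invariance of $\mu$.} Consider the flow on $\mathcal F$ that moves $\sigma$ along the geodesic with velocity $\tau$ and carries $N$ and $\tau$ by parallel transport. Let $X$ be its generator. For smooth $\Phi$, set $Z(\sigma,N)=\langle\Phi\,\tau\rangle$, a tangent vector orthogonal to $N$.

Fix $k$ and $y$, and drop the index $k$. Where $\omega\neq0$ we have
\begin{equation}\label{divZ}
\dv_M\big[Z(\sigma,N(\sigma))\big]=\langle X\Phi\rangle+O(|DN|).
\end{equation}
To see this, compute in an orthonormal frame $(e_i)$ that is parallel at the given point. The terms in which the derivative falls on $N$ are $O(|DN|)$. The other terms add up to $\sum_i\langle(\tau\cdot e_i)X_i\Phi\rangle$, where $X_i$ is the derivative under parallel transport of $(N,\tau)$ in the direction $e_i$. Since $\sum_i(\tau\cdot e_i)X_i=X$, \eqref{divZ} follows. Moreover, the symmetry of $D\omega$ and $Z\perp N$ give
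\[
Z\cdot D|\omega|^2=2|\omega|\,Z\cdot D_N\omega=2|\omega|^2\,Z\cdot D_NN .
\]
The field $|\omega|^2Z(\sigma,N)$ is homogeneous of degree two in $\omega$, so it is $C^1$ when extended by zero. Its divergence has zero integral over $M$. Integrating in $y$ and using \eqref{small}, we find
\[
\Big|\int_{\mathcal F}X\Phi\dd\mu_k\Big|\leq C_\Phi\int_Q|DN_k|\,|\omega_k|^2\to0 .
\]
Hence $\mu$ is invariant under the flow, and so is its support. Any orbit in the support is a flat line, which contradicts the hypothesis.
\end{proof}

\subsection{Convex domains}

\begin{proof}[Proof of Theorem \ref{T:main}]
Suppose that $u_k$ are patterns with values in $I$ for parameters $\eps_k\to0$. By \eqref{freq}, they are bounded in $H^1(\Omega)$. Testing \eqref{pde} with $f(u_k)$ gives
\begin{equation}\label{fsq}
\int_Mf(u_k)^2=\eps_k\int_\Omega f'(u_k)|\nabla u_k|^2\leq C\eps_k\int_\Omega|\nabla u_k|^2 .
\end{equation}
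Along a subsequence, the traces therefore converge in $L^2(M)$ to a function of $H^{1/2}(M)$ with values in the finite set $I\cap f^{-1}(0)$. On a connected manifold, a function in $H^{1/2}$ with finitely many values is constant \cite{Br}. Call this constant $c$, and put $v_k=u_k-c$.

Since $f'(c)\neq0$, there is $\theta>0$ with $|f(t)|\geq\theta|t-c|$ for $|t-c|\leq\theta$. The sets $S_k=\{\sigma\in M:|v_k|>\theta\}$ satisfy $|S_k|\to0$. Let $p=\frac{2(n-1)}{n-2}$. The Sobolev trace inequality and \eqref{freq} give
\[
\|v_k\|_{L^p(M)}^2\leq C\big(\|\nabla v_k\|_{L^2(\Omega)}^2+\|v_k\|_{L^2(M)}^2\big)\leq C\|v_k\|_{L^2(M)}^2 .
\]
By H\"older's inequality, \eqref{fsq} and \eqref{freq},
\[
\int_Mv_k^2\leq\frac1{\theta^2}\int_Mf(u_k)^2+|S_k|^{\frac1{n-1}}\|v_k\|_{L^p(M)}^2\leq C\Big(\eps_k+|S_k|^{\frac1{n-1}}\Big)\int_Mv_k^2 .
\]
For large $k$ this forces $v_k=0$ on $M$. Then $u_k\equiv c$, a contradiction.
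\end{proof}

\subsection{Nearly spherical domains}

\begin{proof}[Proof of Theorem \ref{T:ball}]
Fix $r\in(0,\frac18)$. In this proof $C$ depends only on $n$, and $o(1)$ denotes quantities that tend to zero with $\|\rho\|_{C^4}$ for fixed $r$, independently of $u$, $f$ and $\eps$.

Suppose that $u$ is a pattern. Since \eqref{bochner} is homogeneous, we may normalise $\int_\Omega|\nabla u|^2=1$. Interior estimates for harmonic functions give
\begin{equation}\label{centre}
\int_{B_{3r}}|\nabla u|^2\leq Cr^n .
\end{equation}

\textit{Step 1: The tangential energy is small.} For small $\|\rho\|_{C^4}$, the coordinates $(\sigma,y)$ are valid up to $y_1=1-r$, and $\{d\geq1-2r\}\subset B_{3r}$. Moreover, $S-\mathrm{Id}$, $DS$ and $D^2S$ are $o(1)$. Hence $DJ$, $\Delta_MJ$ and $\Delta_Ma$ are $o(1)$, and $\Ric=(n-2)\mathrm{Id}+o(1)$. Also, $J$ and $a$ are bounded below in terms of $r$ and $n$.

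Let $\chi=1$ on $[0,1-2r]$, and let $\chi$ be affine on $[1-2r,1-r]$ with $\chi(1-r)=0$. On the latter interval $|\mathrm{Id}-yS|\leq3r$, so $J\chi'^2|\omega|^2\leq9\,a\omega\cdot\omega$. Thus \eqref{bochner} and \eqref{centre} give
\[
\int_{\{d<1-2r\}}\big(|\nabla u|^2-(\nabla d\cdot\nabla u)^2\big)\dd x\leq Cr^n+o(1).
\]
On this region $\nabla d=-x/|x|+o(1)$. Using \eqref{centre} again, we obtain
\begin{equation}\label{tang}
\int_\Omega\big(|x|^2|\nabla u|^2-(x\cdot\nabla u)^2\big)\dd x\leq Cr^n+o(1).
\end{equation}

\textit{Step 2: The tangential energy controls the total energy.} Let $Y_0=(1-|x|^2)x$. For $\xi\in\R^n$,
\[
|\xi|^2\dv Y_0-2\nabla Y_0(\xi,\xi)=\big((n-2)(1-|x|^2)+2|x|^2\big)|\xi|^2-4\big(|x|^2|\xi|^2-(x\cdot\xi)^2\big).
\]
The coefficient $(n-2)(1-|x|^2)+2|x|^2$ is at least $1-o(1)$ in $\Omega$. Choose a diffeomorphism $\Psi\colon\overline\Omega\to\overline{B_1}$ that is $o(1)$-close to the identity in $C^1$. The field $Y=Y_0\circ\Psi$ vanishes on $M$, and $\nabla Y=\nabla Y_0+o(1)$. By \eqref{rellich} and \eqref{tang},
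\[
1\leq Cr^n+o(1).
\]
This is impossible if we first choose $r$ small and then $\theta_n$ small.
\end{proof}

\section{Gamma-convergence}\label{S:gamma}

In this section \eqref{G} holds.

\subsection{A lower bound in terms of level sets}

Let $U(s,y)$ be the increasing transition layer in the half-plane, described in the appendix. For $c\in(-1,1)$ and $y\geq0$, let $s(c,y)$ be the solution of $U(s,y)=c$. Define
\begin{equation}\label{pq}
p(c,y)=U_s(s(c,y),y),\qquad q(c,y)=U_y(s(c,y),y),\qquad\Lambda(c,y)=\int_{-1}^cq(c',y)\dd c',
\end{equation}
and extend these functions by zero to $c=\pm1$. Put $p_\eps(c,y)=\eps^{-1}p(c,y/\eps)$, and define $q_\eps$ and $\Lambda_\eps$ in the same way. Since $\int_{-1}^1p\dd c=\int_\R U_s^2\dd s$, Lemma \ref{L:layer} gives
\begin{equation}\label{mass}
0\leq p_\eps\leq\frac C{y+\eps},\qquad\int_0^r\!\int_{-1}^1p_\eps\dd c\dd y=\frac2\pi\log\frac r\eps+\gamma_G-\frac2\pi+o(1)\quad\text{as }\frac r\eps\to\infty .
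\end{equation}

\begin{lemma}\label{L:cal}
For $u\in H^1(\Omega;[-1,1])$ and $0<r\leq y_0$,
\begin{multline*}
\frac12\int_{\{d<r\}}|\nabla u|^2+\frac1\eps\int_MG(u)+C\int_{\{d<r\}}d\,|\nabla u|^2\\
\geq\int_0^r\!\int_{-1}^1p_\eps(c,y)\Per\big(\{u(\cdot,y)>c\}\big)\dd c\dd y+\int_M\Lambda_\eps(u(\cdot,r),r)\dd\sigma .
\end{multline*}
\end{lemma}

\begin{proof}
Evaluate $p_\eps$, $q_\eps$ and $\Lambda_\eps$ at $(u,y)$. By Young's inequality and Lemma \ref{L:Lambda},
\[
\tfrac12\big(|\omega|^2+u_y^2\big)\geq p_\eps|\omega|+q_\eps u_y-\tfrac12\big(p_\eps^2+q_\eps^2\big)=p_\eps|\omega|+\partial_y\big[\Lambda_\eps(u,y)\big].
\]
Integrate over $M\times(0,r)$. Use $\Lambda_\eps(c,0)=G(c)/\eps$, and apply the coarea formula on $M$ for almost every $y$. By \eqref{metric}, passing from the product metric to the Euclidean one costs at most $C\int_{\{d<r\}}d\,|\nabla u|^2$.
\end{proof}

\begin{lemma}\label{L:set}
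There are $\delta_0,C_0>0$ with $C_0\delta_0<\frac1\pi$ and the following property. Let $0<\delta\leq\delta_0$, and let $\eps$ be small in terms of $\delta$. For every $u\in H^1(\Omega;[-1,1])$ there is $A'\subset M$ with
\[
\Big(\frac2\pi-C_0\delta\Big)|\log\eps|\Per(A')\leq E_\eps(u),\qquad\|u-g_{A'}\|_{L^2(M)}^2\leq C_\delta\,\eps^\delta E_\eps(u).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{L:cal} with $r=\eps^\delta$. Its left side is at most $(1+C\eps^\delta)E_\eps(u)$, and $\Lambda_\eps\geq0$. By \eqref{mass}, the set $\{|c|\leq1-\delta,\ y<\eps^\delta\}$ has measure at least $(\frac2\pi-C\delta)|\log\eps|$ with respect to $p_\eps\dd c\dd y$. So some point $(c,y)$ in this set gives the first inequality for $A'=\{u(\cdot,y)>c\}$.

Next, we have the pointwise bound
\[
|u(\cdot,0)-g_{A'}|^2\leq C_\delta\big(G(u(\cdot,0))+|u(\cdot,y)-u(\cdot,0)|^2\big).
\]
Indeed, on $A'$ either $u(\cdot,0)\geq-1+\delta/2$, and the first term on the right suffices by \eqref{G}, or $u(\cdot,y)-u(\cdot,0)\geq\delta/2$. The complement of $A'$ is treated in the same way. The right side has integral at most $C_\delta(\eps+y)E_\eps(u)$.
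\end{proof}

\subsection{The renormalised energy}

Let $A$ be smooth. Near $\Sigma$ we use Fermi coordinates $(\xi,s)$ on $M$, where $\xi\in\Sigma$ and $s$ is the signed distance to $\Sigma$, positive in $A$. Put $z=(s,y)$ and $\Theta(z)=\frac2\pi\arctan(s/y)$. Let $\zeta(z)\in[0,1]$ be a smooth cut-off that equals $1$ near $z=0$ and is supported in a small disc. In these coordinates,
\begin{equation}\label{fermi}
|\nabla s|^2=1+O(y),\quad|\nabla y|=1,\quad\nabla s\cdot\nabla y=0,\quad\dd x=(1+O(|z|))\dd\xi\dd z .
\end{equation}

\begin{lemma}\label{L:uA}
We have $u_A=\zeta\Theta+\psi$, where $\psi\in W^{1,m}(\Omega)$ for some $m>2$ and $\psi=(1-\zeta)g_A$ on $M$. The limit \eqref{W} exists and is finite. Moreover,
\begin{equation}\label{top}
\liminf_{r\to0}\frac2{\pi^2r}\int_M\cos^2\Big(\frac\pi2u_A(\cdot,r)\Big)\dd\sigma\geq\frac2\pi|\Sigma| .
\end{equation}
\end{lemma}

\begin{proof}
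The function $\Theta$ is harmonic in $z$, so \eqref{fermi} gives $\Delta(\zeta\Theta)=O(1/|z|)$. This belongs to $L^t(\Omega)$ for every $t<2$. The boundary datum $(1-\zeta)g_A$ is smooth. Elliptic regularity gives $\psi\in W^{2,t}(\Omega)$ for $1<t<2$, and the Sobolev embedding gives $\psi\in W^{1,m}(\Omega)$ for some $m>2$.

Consequently $|\nabla\psi|/|z|$ is integrable near $\Sigma$. So $|\nabla u_A|^2\dd x$ differs from $\zeta^2|\nabla_z\Theta|^2\dd\xi\dd z$ by a finite measure. Since $\frac12\int_\R|\nabla_z\Theta|^2\dd s=\frac2{\pi y}$, the limit \eqref{W} exists.

Finally, $\psi$ vanishes on $M$ near $\Sigma$. For fixed $L$, it follows that
\[
\int_\Sigma\int_{-L}^L\psi(\xi,rt,r)^2\dd t\dd\xi\leq C\int_{\{d<r\}}|\nabla\psi|^2\to0\qquad\text{as }r\to0 .
\]
Restrict the integral in \eqref{top} to $|s|<Lr$ and substitute $s=rt$. The lower limit is then at least $\frac2{\pi^2}|\Sigma|\int_{-L}^L(1+t^2)^{-1}\dd t$. Let $L\to\infty$.
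\end{proof}

\subsection{Lower and upper bounds}

\begin{proof}[Proof of Theorem \ref{T:low}]
\textit{Step 1: Proof of (i).} The sets given by Lemma \ref{L:set} have bounded perimeter, and the corresponding functions $g_{A'}$ approach the traces of $u_\eps$ in $L^2(M)$. Compactness in $BV(M)$ gives a limit $g_A$ along a subsequence. For each $\delta\leq\delta_0$, lower semicontinuity of the perimeter gives $(\frac2\pi-C_0\delta)\Per(A)\leq\liminf E_\eps(u_\eps)/|\log\eps|$. Let $\delta\to0$.

\textit{Step 2: The perturbation passes to the limit.} We turn to (ii). We may assume that $E_\eps(u_\eps)=O(|\log\eps|)$. We may also assume that $u_\eps$ is harmonic, since harmonic replacement keeps the trace and does not increase the energy. By Lemma \ref{L:trace}, $\cR(u_\eps-u_A)\to0$, and $u_\eps\to u_A$ smoothly on compact subsets of $\Omega$. For fixed $r$, therefore,
\begin{equation}\label{pert}
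\int_{\{d<r\}}d\,|\nabla u_\eps|^2\to\int_{\{d<r\}}d\,|\nabla u_A|^2,\qquad\int_{\{d>r\}}|\nabla u_\eps|^2\to\int_{\{d>r\}}|\nabla u_A|^2 .
\end{equation}
The first of these limits tends to zero with $r$, because $\cR(u_A)<\infty$.

\textit{Step 3: Most level sets are competitors for $A$.} Let $\rho$ be the constant in the local minimality of $A$, and put $b=\delta_0/3$. Lemma \ref{L:set} with $\delta=\delta_0$ provides sets $A_\eps$ with $\Per(A_\eps)\leq C$ and $\|u_\eps-g_{A_\eps}\|_{L^2(M)}\leq\eps^b$ for small $\eps$. In particular, $|A_\eps\triangle A|\leq\rho/2$ for small $\eps$. The two assertions of Lemma \ref{L:trace} give
\[
\|u_\eps(\cdot,y)-g_{A_\eps}\|_{L^2(M)}\leq C\big(y^{1/4}+\eps^b\big),\qquad0<y\leq y_0 .
\]
On $\{u_\eps(\cdot,y)>c\}\triangle A_\eps$ we have $|u_\eps(\cdot,y)-g_{A_\eps}|\geq1-|c|$. By Chebyshev's inequality there is a constant $K$ such that this set has measure at most $\rho/2$ whenever
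\[
1-|c|\geq K\big(y^{1/4}+\eps^b\big).
\]
For such $(c,y)$, local minimality gives $\Per(\{u_\eps(\cdot,y)>c\})\geq|\Sigma|$. By \eqref{mass}, the remaining pairs $(c,y)$ with $y<r$ have $p_\eps\dd c\dd y$-measure at most
\[
C\int_0^r\frac{y^{1/4}+\eps^b}{y+\eps}\dd y\leq Cr^{1/4}+o(1)\qquad\text{as }\eps\to0 .
\]

\textit{Step 4: Conclusion.} By Lemma \ref{L:Lambda}, $\Lambda_\eps(c,r)\to\frac2{\pi^2r}\cos^2\frac{\pi c}2$ uniformly in $c$. Combining Lemma \ref{L:cal} with \eqref{mass}, \eqref{pert} and Step 3, we find
\begin{align*}
\liminf_{\eps\to0}\Big(E_\eps(u_\eps)-\frac2\pi|\Sigma|\,|\log\eps|\Big)\geq{}&\frac12\int_{\{d>r\}}|\nabla u_A|^2-\frac2\pi|\Sigma|\log\frac1r+\Big(\gamma_G-\frac2\pi\Big)|\Sigma|\\
&+\frac2{\pi^2r}\int_M\cos^2\Big(\frac\pi2u_A(\cdot,r)\Big)-o_r(1),
\end{align*}
where $o_r(1)\to0$ as $r\to0$. Let $r\to0$ and apply Lemma \ref{L:uA}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:up}]
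Put $U_\eps(z)=U(z/\eps)$ and $v_\eps=\zeta U_\eps+\psi$. The trace $\zeta U_\eps+(1-\zeta)g_A$ takes values in $[-1,1]$ and converges to $g_A$ in $L^2(M)$. We estimate the energy of $v_\eps$ and truncate it at $\pm1$ afterwards.

By Lemma \ref{L:layer}, $G(U_\eps(s,0))\leq C\eps^2/(\eps^2+s^2)$, and $G(v_\eps)\leq C\eps^2$ on the part of $M$ where $\zeta\neq1$. The area element is $(1+O(|s|))\dd\xi\dd s$. Using Lemma \ref{L:Lambda}, we get
\[
\frac1\eps\int_MG(v_\eps)=|\Sigma|\int_\R G(U(s,0))\dd s+O(\eps|\log\eps|)\to\frac2\pi|\Sigma| .
\]
For fixed $r$, we have $v_\eps\to u_A$ in $H^1(\{d>r\})$. Next, $|\nabla_zU_\eps|\leq C/|z|$, so \eqref{fermi} and the integrability of $|\nabla\psi|/|z|$ give
\[
|\nabla v_\eps|^2\dd x\leq\zeta^2|\nabla_zU_\eps|^2\dd\xi\dd z+h\dd x ,
\]
with $h\in L^1(\Omega)$ independent of $\eps$. By Lemma \ref{L:layer}(ii),
\[
\frac12\int_{\{d<r\}}|\nabla v_\eps|^2\leq|\Sigma|\Big(\frac2\pi\log\frac r\eps+\gamma_G-\frac2\pi\Big)+\frac12\int_{\{d<r\}}h+o(1).
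\]
Add the three contributions, and let first $\eps\to0$ and then $r\to0$.
\end{proof}

\subsection{Local minimisers}

\begin{proof}[Proof of Corollary \ref{C:min}]
Let $u_\eps$ minimise $E_\eps$ among the functions of $H^1(\Omega;[-1,1])$ with $\|u-g_A\|_{L^1(M)}\leq\rho$. This class is weakly closed, and for small $\eps$ it contains the functions of Theorem \ref{T:up}. Hence $u_\eps$ exists and obeys the upper bound of that theorem.

By Theorem \ref{T:low}(i), every sequence $\eps\to0$ has a subsequence along which $u_\eps\to g_{A'}$, with $|A'\triangle A|\leq\rho/2$ and $\Per(A')\leq\Per(A)$. By hypothesis, $A'$ is smooth and $\Per(A')=\Per(A)$. It is also locally minimising, with constant $\rho/2$. Theorem \ref{T:low}(ii) gives $W_\Omega(A')\leq W_\Omega(A)$, so $A'=A$.

Thus the whole family converges to $g_A$, the energy expansion holds, and the constraint is inactive for small $\eps$. Truncation increases neither the energy nor the distance to $g_A$, so $u_\eps$ is a local minimiser in $H^1(\Omega)$. It is a bounded weak solution of \eqref{pde}, hence of class $C^2(\overline\Omega)$ by elliptic regularity. It is stable, and it is nonconstant because $g_A$ is nonconstant.
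\end{proof}

The following example, modelled on the rectangles of \cite{CCK}, serves only to show that Theorem \ref{T:main} needs a hypothesis beyond convexity.

\begin{example}\label{E:belt}
Let $\Omega$ be smooth, convex and symmetric under $x_n\mapsto-x_n$, with $\Omega\cap\{|x_n|<\ell\}=\Omega'\times(-\ell,\ell)$ for some $\ell>0$. Put $A_t=M\cap\{x_n>t\}$ and $P=|\partial\Omega'|$. We check that Corollary \ref{C:min} applies to $A_0$.

\textit{Step 1: The perimeter.} Suppose that $|A'\triangle A_0|\leq\rho$ and $\Per(A')\leq P$. Let $V(s)$ be the measure of $F_s=(A'\triangle A_0)\cap\{|x_n|>s\}$. For almost every $s\in(\ell/4,\ell/2)$, slicing by vertical segments gives $\Per(A';\{|x_n|<s\})\geq P+V'(s)$. Hence $\Per(F_s)\leq-2V'(s)$, and the isoperimetric inequality on $M$ gives $V^{\frac{n-2}{n-1}}\leq-CV'$. For small $\rho$ this forces $V(\ell/2)=0$.

Almost every vertical segment of $\partial\Omega'\times(-\ell,\ell)$ then contains a jump of $g_{A'}$. Since $\Per(A')\leq P$, there is exactly one jump on almost every segment, and the horizontal derivatives of $g_{A'}$ vanish. As $\partial\Omega'$ is connected, $A'=A_t$ for some $t$ with $|t|P\leq\rho$. In particular, $A_t$ is locally minimising for small $t$.

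\textit{Step 2: The renormalised energy.} Let $w(t)=W_\Omega(A_t)$, and take $\eta\in C_c^\infty(-\ell,\ell)$ with $\eta=1$ on $[-\ell/2,\ell/2]$. For small $t$ and $\tau$, the map $x\mapsto x+\tau\eta(x_n)e_n$ preserves $\Omega$ and sends $A_t$ to $A_{t+\tau}$. Use it to transport the functions $v_\eps$ constructed for $A_t$. If $\zeta$ has small support, these equal $u_{A_t}$ where $\eta'\neq0$. Theorems \ref{T:low}(ii) and \ref{T:up} then give $w(t+\tau)\leq w(t)+\tau F(t)+C\tau^2$, where
\[
F(t)=\frac12\int_\Omega\eta'(x_n)\big(|\nabla u_{A_t}|^2-2(\partial_nu_{A_t})^2\big)=\frac12\int_{M\cap\{|x_n|\geq\ell\}}|\nabla u_{A_t}|^2\,\nu_n .
\]
The second equality is \eqref{rellich} with $Y=(1-\eta(x_n))e_n$, which vanishes near $\partial A_t$. Thus $w$ is Lipschitz near $0$, and $w'=F$ almost everywhere.

The function $u_{A_t}$ decreases strictly with $t$ in $\Omega$. By Hopf's lemma, $|\nabla u_{A_t}|$ increases strictly on the upper cap, where $\nu_n\geq0$, and decreases strictly on the lower cap, where $\nu_n\leq0$. So $F$ is strictly increasing. By symmetry $F(0)=0$, and hence $w(t)>w(0)$ for small $t\neq0$.
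\end{example}

\begin{appendices}

\section{Estimates for the transition layer}

We use the following result of Cabr\'e and Sol\`a-Morales \cite[Theorems 1.2 and 1.6]{CSM}. Under \eqref{G}, there is a harmonic function $U(s,y)$ in $\R^2_+=\{y>0\}$, of class $C^2$ up to the boundary and with bounded gradient, such that $|U|<1$ and
\[
U_y(s,0)=G'(U(s,0)),\qquad U(\pm\infty,0)=\pm1,\qquad0<U_s(s,0)\leq\frac C{1+s^2}.
\]
It is unique up to translation in $s$.

\begin{lemma}\label{L:layer}
Write $z=(s,y)$.
\begin{itemize}
\item[(i)] We have
\[
0<U_s\leq\frac{C(1+y)}{1+|z|^2},\qquad|\nabla U|\leq\frac C{1+|z|},\qquad|U(s,0)-\sgn s|\leq\frac C{1+|s|}.
\]
Moreover, $U(R\,\cdot)\to\Theta$ in $C^1_{\mathrm{loc}}(\R^2_+)$ as $R\to\infty$.
\item[(ii)] For every $y$, $\int_\R U_sU_y\dd s=0$ and $\int_\R U_y^2\dd s=\int_\R U_s^2\dd s$. The following limit exists:
\begin{equation}\label{gamma}
\gamma_G=\frac2\pi+\lim_{R\to\infty}\Big(\int_0^R\!\int_\R U_s^2\dd s\dd y-\frac2\pi\log R\Big).
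\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
The bounded harmonic functions $U$ and $U_s$ are the Poisson integrals of their traces. This gives the first bound and the convergence to $\Theta$. The third bound follows by integrating $U_s(\cdot,0)$, and it implies $|U_y(s,0)|\leq C/(1+|s|)$. The holomorphic function $(s+iy+i)(U_s-iU_y)$ is therefore bounded on the real axis and grows at most linearly. It is bounded by the Phragm\'en--Lindel\"of principle, which proves the second bound.

Let $\widehat m$ be the Fourier transform of $U_s(\cdot,0)$. Then $|\widehat m|$ is even, $|\widehat m|\leq2$ and $|\widehat m(k)-2|\leq C|k|^{1/2}$. The transforms of $U_s(\cdot,y)$ and $U_y(\cdot,y)$ are $e^{-|k|y}\widehat m$ and $i\sgn(k)e^{-|k|y}\widehat m$. Plancherel's theorem gives the two identities, together with
\[
\int_\R U_s^2\dd s=\frac1{2\pi}\int_\R e^{-2|k|y}|\widehat m|^2\dd k=\frac2{\pi y}+O(y^{-3/2})\qquad\text{for }y\geq1 .
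\]
Hence the limit \eqref{gamma} exists.
\end{proof}

For $f(u)=\frac1\pi\sin\pi u$ the layer is $U(s,y)=\Theta(s,y+1)$, which gives $\gamma_G=\frac2\pi$.

\begin{lemma}\label{L:Lambda}
The function $\Lambda$ in \eqref{pq} is of class $C^1$ on $[-1,1]\times[0,\infty)$, and
\[
\Lambda_c=q,\qquad\Lambda_y=-\tfrac12(p^2+q^2),\qquad\Lambda(c,0)=G(c),\qquad\Lambda\geq0 .
\]
As $R\to\infty$, $R\Lambda(c,R)\to\frac2{\pi^2}\cos^2\frac{\pi c}2$ uniformly in $c$. Finally, $\int_\R G(U(s,0))\dd s=\frac2\pi$.
\end{lemma}

\begin{proof}
We have $\Lambda(c,y)=\int_{-\infty}^{s(c,y)}U_sU_y\dd s$, which vanishes at $c=1$ by Lemma \ref{L:layer}(ii). Also $\partial_ys(c,y)=-q/p$ and $\partial_y(U_sU_y)=\frac12\partial_s(U_y^2-U_s^2)$. For $y>0$ it follows that
\[
\Lambda_y=-q^2+\tfrac12(q^2-p^2)=-\tfrac12(p^2+q^2).
\]
The decay of $\nabla U$ makes $p$ and $q$ continuous up to $c=\pm1$, which gives the regularity. Since $q(c,0)=G'(c)$, we have $\Lambda(c,0)=G(c)$. Since $\Lambda_y\leq0$ and $|\Lambda|\leq C/(1+y)$, we have $\Lambda\geq0$.

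By Lemma \ref{L:layer}(i), $Rq(c,R)$ is bounded and converges pointwise to
\[
\Theta_y\Big(\tan\frac{\pi c}2,1\Big)=-\frac1\pi\sin\pi c .
\]
Integration in $c$ gives the uniform limit of $R\Lambda(c,R)$.

Finally, $\partial_y[\Lambda(U,y)]=\frac12(U_y^2-U_s^2)$ has zero integral in $s$. So for every $R>0$,
\[
\int_\R G(U(s,0))\dd s=\int_\R R\,\Lambda(U(Rt,R),R)\dd t .
\]
For $R\geq1$ the last integrand is at most $C/(1+t^2)$, as we see by integrating $U_sU_y$ from the nearer end of the line and using Lemma \ref{L:layer}(i). It converges to $\frac2{\pi^2}(1+t^2)^{-1}$, whose integral is $\frac2\pi$.
\end{proof}

\end{appendices}

\begin{thebibliography}{99}

\bibitem{AAC} G. Alberti, L. Ambrosio, X. Cabr\'e, \emph{On a long-standing conjecture of E. De Giorgi: symmetry in 3D for general nonlinearities and a local minimality property}, Acta Appl. Math. 65 (2001).

\bibitem{ABS94} G. Alberti, G. Bouchitt\'e, P. Seppecher, \emph{Un r\'esultat de perturbations singuli\`eres avec la norme $H^{1/2}$}, C. R. Acad. Sci. Paris 319 (1994).

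\bibitem{ABS98} G. Alberti, G. Bouchitt\'e, P. Seppecher, \emph{Phase transition with the line-tension effect}, Arch. Ration. Mech. Anal. 144 (1998).

\bibitem{Br} H. Brezis, \emph{How to recognize constant functions. Connections with Sobolev spaces}, Russian Math. Surveys 57 (2002).

\bibitem{Ca} X. Cabr\'e, \emph{Stable solutions to reaction-diffusion elliptic problems}, arXiv:2603.03161.

\bibitem{CCK} X. Cabr\'e, N. C\'onsul, M. Kurzke, \emph{Minimizers for boundary reactions: renormalized energy, location of singularities, and applications}, arXiv:2603.06435.

\bibitem{CEF} X. Cabr\'e, I. U. Erneta, J.-C. Felipe-Navarro, \emph{A Weierstrass extremal field theory for the fractional Laplacian}, Adv. Calc. Var. 17 (2024).

\bibitem{CSM} X. Cabr\'e, J. Sol\`a-Morales, \emph{Layer solutions in a half-space for boundary reactions}, Comm. Pure Appl. Math. 58 (2005).

\bibitem{CH} R. G. Casten, C. J. Holland, \emph{Instability results for reaction diffusion equations with Neumann boundary conditions}, J. Differential Equations 27 (1978).

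\bibitem{Co} N. C\'onsul, \emph{On equilibrium solutions of diffusion equations with nonlinear boundary conditions}, Z. Angew. Math. Phys. 47 (1996).

\bibitem{CJ} N. C\'onsul, \`A. Jorba, \emph{On the existence of patterns for a diffusion equation on a convex domain with nonlinear boundary reaction}, Internat. J. Bifur. Chaos 15 (2005).

\bibitem{CS} N. C\'onsul, J. Sol\`a-Morales, \emph{Stability of local minima and stable nonconstant equilibria}, J. Differential Equations 157 (1999).

\bibitem{DPVV} S. Dipierro, S. Patrizi, E. Valdinoci, M. Vaughan, \emph{Asymptotic expansion of a nonlocal phase transition energy}, arXiv:2409.06215.

\bibitem{DPV} S. Dipierro, A. Pinamonti, E. Valdinoci, \emph{Classification of stable solutions for boundary value problems with nonlinear boundary conditions on Riemannian manifolds with nonnegative Ricci curvature}, arXiv:1710.07329.

\bibitem{DSV} S. Dipierro, N. Soave, E. Valdinoci, \emph{On stable solutions of boundary reaction-diffusion equations and applications to nonlocal problems with Neumann data}, arXiv:1509.04001.

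\bibitem{Go} M. d. M. Gonz\'alez, \emph{Gamma convergence of an energy functional related to the fractional Laplacian}, Calc. Var. Partial Differential Equations 36 (2009).

\bibitem{IK} R. Ignat, M. Kurzke, \emph{Global Jacobian and $\Gamma$-convergence in a two-dimensional Ginzburg--Landau model for boundary vortices}, J. Funct. Anal. 280 (2021).

\bibitem{IL} R. Ignat, F. L'Official, \emph{Renormalised energy between boundary vortices in thin-film micromagnetics with Dzyaloshinskii--Moriya interaction}, arXiv preprint, January 2024.

\bibitem{Ji} S. Jimbo, \emph{On a semilinear diffusion equation on a Riemannian manifold and its stable equilibrium solutions}, Proc. Japan Acad. Ser. A 60 (1984).

\bibitem{KS} R. V. Kohn, P. Sternberg, \emph{Local minimisers and singular perturbations}, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989).

\bibitem{Ku} M. Kurzke, \emph{Boundary vortices in thin magnetic films}, Calc. Var. Partial Differential Equations 26 (2006).

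\bibitem{Ma} H. Matano, \emph{Asymptotic behavior and stability of solutions of semilinear diffusion equations}, Publ. Res. Inst. Math. Sci. 15 (1979).

\bibitem{Mo} L. Modica, \emph{The gradient theory of phase transitions and the minimal interface criterion}, Arch. Ration. Mech. Anal. 98 (1987).

\bibitem{SV} O. Savin, E. Valdinoci, \emph{$\Gamma$-convergence for nonlocal phase transitions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29 (2012).

\bibitem{Si} J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. 88 (1968).

\bibitem{So} M. Sonego, \emph{Boundary-driven patterns in elongated convex domains}, arXiv:2602.20938.

\bibitem{SZ} P. Sternberg, K. Zumbrun, \emph{Connectivity of phase boundaries in strictly convex domains}, Arch. Ration. Mech. Anal. 141 (1998).

\bibitem{To} Y. Tonegawa, \emph{On stable critical points for a singular perturbation problem}, Comm. Anal. Geom. 13 (2005).

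\end{thebibliography}

\end{document}
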